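\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The extremal process of super-Brownian motion: a short proof via reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren, Yang and Zhang [arXiv:2208.14696] proved that the extremal process of a supercritical super-Brownian motion converges in distribution, jointly with that of its skeleton. Their proof, like the earlier one of Ren, Song and Zhang, rests on Bramson's memoir on the K-P-P equation. We give a short proof that uses neither Bramson's results nor any limit theorem for extremal particles. We write the equation in Duhamel form and subtract its mirror image. The behaviour of the solution ahead of the front then follows by dominated convergence, and one application of the branching property finishes the proof. With a small addition, the argument works under the $L\log^2L$ condition.
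\end{abstract}

\section{Introduction}

\subsection{Super-Brownian motion and its skeleton}

Write $\langle f,\mu\rangle:=\int f\,d\mu$, $z^{+}:=z\vee0$ and $z^-:=(-z)\vee 0$. The symbols $\mathcal B^+(\R)$, $\mathcal B_b^+(\R)$ and $C_c^+(\R)$ stand for the nonnegative functions that are, respectively, Borel, bounded Borel, and continuous with compact support. An integral without limits is taken over $\R$. Let $(B_t,\Pi_x)$ be a standard Brownian motion, with semigroup $P_t$ and transition density $p_t(y-z)$. Consider the branching mechanism
\[
\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y)\,\pi(dy),\qquad\lambda\ge0,
\]
where $\alpha>0$, $\beta\ge0$ and $\int_{(0,\infty)}(y\wedge y^2)\pi(dy)<\infty$. The hypotheses of \cite{RYZ} are the following.

\medskip
\textbf{(A1)}\quad $\psi(+\infty)=+\infty$.

\smallskip
\textbf{(A2)}\quad $\int_{(1,\infty)}y^{1+\rho}\pi(dy)<\infty$ for some $\rho\in(0,1)$.
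\medskip

\noindent We always assume (A1). As in \cite{RYZ}, we rescale time, space and mass so that $\alpha=1$ and $\psi(1)=0$. By convexity, $\psi>0$ on $(1,\infty)$.

The super-Brownian motion $(X_t,\pp_\mu)$ is the Markov process on finite measures such that
\begin{equation}\label{laplace}
\pp_\mu\big[e^{-\langle\phi,X_t\rangle}\big]=e^{-\langle u_\phi(t,\cdot),\mu\rangle},\qquad\phi\in\mathcal B_b^+(\R).
\end{equation}
Here $\pp_\mu$ also denotes expectation, and $u_\phi$ is the unique nonnegative locally bounded solution of
\begin{equation}\label{mild}
u_\phi(t,\cdot)=P_t\phi-\int_0^tP_{t-s}\big[\psi(u_\phi(s,\cdot))\big]\,ds .
\end{equation}
This is the integral form of the K-P-P equation $\partial_tu=\frac12\partial_x^2u-\psi(u)$. The mean of $X_t$ is given by $\pp_{\delta_x}[\langle\phi,X_t\rangle]=e^tP_t\phi(x)$; see \cite{Li} for these basic facts. From the skeleton decomposition we need only the following.

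\begin{proposition}[\cite{BKM}]\label{skeleton}
The process $X$ can be realised together with a branching Brownian motion $Z$, its skeleton, in such a way that for each $t\ge0$, given $X_t$, the point measure $Z_t$ is Poisson with intensity $X_t$. The branching rate $q$ and offspring generating function $F$ of $Z$ satisfy $q(F(s)-s)=\psi(1-s)$.
\end{proposition}

Let $z_i(t)$, $i\in Z_t$, be the positions of the skeleton particles. Proposition \ref{skeleton} gives
\begin{equation}\label{mean}
\pp_{\delta_0}\Big[\sum_{i\in Z_t}f(z_i(t))\Big]=e^t\,\Pi_0[f(B_t)],\qquad f\in\mathcal B^+(\R).
\end{equation}

\subsection{The derivative martingale and earlier work}

The additive and derivative martingales of the skeleton are
\[
M_t:=\sum_{i\in Z_t}e^{\sqrt2(z_i(t)-\sqrt2t)},\qquad
\partial M_t:=\sum_{i\in Z_t}(\sqrt2t-z_i(t))\,e^{\sqrt2(z_i(t)-\sqrt2t)}.
\]

\begin{proposition}[\cite{LS,Kyprianou}]\label{martingale}
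If $Z$ starts from one particle at the origin, then almost surely $M_t\to0$ and $\partial M_t$ tends to a limit $\partial M_\infty\in[0,\infty)$.
\end{proposition}

Under $\pp_{\delta_x}$ the skeleton starts from a Poisson number of particles at $x$, with mean one. Translating $Z$ by $x$ turns $\partial M_t$ into $e^{\sqrt2x}(\partial M_t-xM_t)$. Hence $\partial M_\infty$ exists $\pp_{\delta_x}$-a.s., and
\begin{equation}\label{shift}
(\partial M_\infty,\pp_{\delta_x})\stackrel{d}{=}(e^{\sqrt2x}\partial M_\infty,\pp_{\delta_0}).
\end{equation}
Propositions \ref{skeleton} and \ref{martingale} supply the objects that appear in the theorems below. They are the only results on the skeleton that our proofs use.

Put
\[
m(t):=\sqrt2t-\frac{3}{2\sqrt2}\log t .
\]
Bramson \cite{Bramson} proved that solutions of the K-P-P equation with suitable $[0,1]$-valued initial data, centred at $m(t)$, converge to a travelling wave. Lalley and Sellke \cite{LS} expressed this wave through $\partial M_\infty$. The extremal process of branching Brownian motion was then shown to converge in \cite{ABBS,ABK}. For super-Brownian motion one has to allow initial data larger than $1$. Ren, Song and Zhang \cite{RSZ} did this by reworking Bramson's Brownian bridge estimates, assuming $\int_{(1,\infty)}y(\log y)^{2+\epsilon}\pi(dy)<\infty$ and a growth condition on $\psi$ at infinity. Ren, Yang and Zhang \cite{RYZ} assumed (A1) and (A2). They applied \cite{Bramson,ABK} to the skeleton, removed a truncation, and estimated the immigration along the skeleton.

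Parts of Bramson's work have shorter proofs. The front was located up to $O(1)$ in \cite{HNRR,Roberts}. Nolen, Roquejoffre and Ryzhik \cite{NRR} proved convergence to a single wave for $C^2$ nonlinearities and compact perturbations of a step function. Their proof uses upper and lower barriers in self-similar variables, followed by a comparison with the travelling wave.

\subsection{Statement of main results}

Let
\[
\cH:=\Big\{\phi\in\mathcal B_b^+(\R):\ \int_0^\infty ye^{\sqrt2y}\phi(-y)\,dy<\infty\Big\}.
\]
The next two statements are Theorems 1.6 and 1.8 of \cite{RYZ}.

\begin{theorem}\label{main}
Assume (A1) and (A2), and let $\phi\in\cH$. Then the limit
\begin{equation}\label{defC}
C(\phi):=\lim_{r\to\infty}\sqrt{\frac2\pi}\int_0^\infty ye^{\sqrt2y}u_\phi(r,-y-\sqrt2r)\,dy
\end{equation}
exists in $[0,\infty)$, and, locally uniformly in $x\in\R$,
\[
\lim_{t\to\infty}u_\phi(t,x-m(t))=-\log\pp_{\delta_x}\big[e^{-C(\phi)\partial M_\infty}\big].
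\]
\end{theorem}

The factor $\sqrt{2/\pi}$ is omitted, by a misprint, in the statement of \cite[Theorem 1.6]{RYZ}. It is present in Proposition 1.3 and Lemma 2.10 there, on which that theorem is based.

Let $\cE_t:=X_t-m(t)$ and $\cE_t^Z:=Z_t-m(t)$ be the translates of $X_t$ and $Z_t$ by $-m(t)$. We regard them as random Radon measures with the vague topology.

\begin{theorem}\label{process}
Assume (A1) and (A2), and let $x\in\R$. Under $\pp_{\delta_x}$, the pair $(\cE_t,\cE_t^Z)$ converges in distribution as $t\to\infty$ to a pair $(\cE_\infty,\cE_\infty^Z)$ such that
\begin{equation}\label{joint}
\mathrm E\big[e^{-\langle f,\cE_\infty\rangle-\langle g,\cE^Z_\infty\rangle}\big]=\pp_{\delta_x}\big[e^{-C(f+1-e^{-g})\partial M_\infty}\big]
\end{equation}
whenever $f\in\cH$, $g\in\mathcal B^+(\R)$ and $1-e^{-g}\in\cH$. Conditionally on $\cE_\infty$, the measure $\cE_\infty^Z$ is Poisson with intensity $\cE_\infty$.
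\end{theorem}

Both theorems are proved in Section \ref{sec2}. We do not revisit the cluster representations of $\cE_\infty$ that are also obtained in \cite{RYZ}. Section \ref{sec3} adds the following complement, which Section \ref{sec2} does not need.

\begin{proposition}\label{extension}
Theorems \ref{main} and \ref{process} remain true if (A2) is replaced by the weaker condition
\begin{equation}\label{llogl}
\int_{(1,\infty)}y(\log y)^2\,\pi(dy)<\infty .
\end{equation}
Moreover, under \eqref{llogl}, $C(\phi)>0$ for every $\phi\in\cH$ that does not vanish almost everywhere.
\end{proposition}

Condition \eqref{llogl} is necessary and sufficient for $\partial M_\infty$ to be nondegenerate; see \cite{YR} and \cite[Proposition 1.2]{RYZ}. For branching random walks, convergence under the corresponding condition is due to A\"id\'ekon \cite{Aidekon} and Madaule \cite{Madaule}.

\begin{remark}[Origin of the ideas]
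The closest earlier argument is that of \cite{NRR}. From it and from \cite{HNRR} we take the exponential change of unknown, and the observation that boundedness of $u_\phi$ acts as an approximate Dirichlet condition behind the front. The plan of first treating points far ahead of the front also comes from \cite{NRR}. Recovering $\partial M_\infty$ by conditioning at an early time is the idea of \cite{LS}; for its use at a time that is a small power of $t$, see \cite{BH}. The expression \eqref{defC} goes back to \cite{ABK}. Our formula \eqref{formula} for it is a first-moment counterpart of the exponential-moment identity of Berestycki, Brunet and Derrida \cite{BBD}.

The simplification comes from applying the method of images to the nonlinear equation on the whole line. This gives the exact identity \eqref{mirror}, which replaces both the bridge estimates and the barriers. Travelling waves play no part.
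\end{remark}

\section{Convergence of the extremal process}\label{sec2}

In this section (A1) and (A2) hold. Fix $\phi\in\cH$ and put $A:=1\vee\|\phi\|_\infty$ and $\gamma:=\sqrt{2/\pi}$. The letter $K$ denotes finite constants that may depend on $\phi$ and $\psi$ and may change from line to line.

\subsection{The reflection identity}

By \eqref{laplace}, $u_\phi\le u_A$. The function $u_A$ does not depend on $x$ and solves $u'=-\psi(u)$ with $u(0)=A$, so it decreases to $1$. Thus
\begin{equation}\label{sup}
0\le u_\phi\le A,\qquad\text{and}\qquad \|u_\phi(t,\cdot)\|_\infty\le2\ \text{ for all large }t.
\end{equation}
Let $k(\lambda):=1+\psi(\lambda)/\lambda$ and $k(0):=0$. Since $\psi$ is convex, $k$ is continuous and nondecreasing. The inequalities $0\le e^{-a}-1+a\le a\wedge a^2$, for $a\ge0$, give
\begin{equation}\label{k}
0\le k(\lambda)\le\beta\lambda+\int_{(0,\infty)}(y\wedge\lambda y^2)\,\pi(dy).
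\end{equation}
As $y\wedge\lambda y^2\le\lambda^\rho y^{1+\rho}$, condition (A2) yields $k(\lambda)\le K\lambda^\rho$ on $[0,A]$.

Define
\[
v(t,y):=e^{\sqrt2y}u_\phi(t,-y-\sqrt2t),\qquad h(t,y):=k\big(u_\phi(t,-y-\sqrt2t)\big)\,v(t,y),
\]
and $v_0:=v(0,\cdot)$. Because $\phi\in\cH$, we have $\int(1+|z|)v_0(z)\,dz<\infty$. Write $-\psi(u)=u-k(u)u$ in \eqref{mild} and absorb the linear term into the semigroup:
\[
u_\phi(t,\cdot)=e^tP_t\phi-\int_0^te^{t-s}P_{t-s}\big[k(u_\phi(s,\cdot))u_\phi(s,\cdot)\big]\,ds .
\]
Since $p_t(w-\sqrt2t)=e^{\sqrt2w-t}p_t(w)$, this reads
\begin{equation}\label{duhamel}
v(t,\cdot)=P_tv_0-\int_0^tP_{t-s}h(s,\cdot)\,ds .
\end{equation}
In particular,
\begin{equation}\label{trivial}
0\le v(t,y)\le Ae^{\sqrt2y},\qquad v(t,y)\le P_tv_0(y)\le Kt^{-1/2},\qquad0\le h\le k(A)v .
\end{equation}

For $y>0$ and $z\in\R$, let
\begin{equation}\label{q}
q_t(y,z):=p_t(y-z)-p_t(y+z)=\gamma\,t^{-1/2}e^{-(y^2+z^2)/2t}\sinh(yz/t).
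\end{equation}
This kernel is odd in $z$ and has the sign of $z$. It satisfies
\begin{equation}\label{qbounds}
|q_t(y,z)|\le\gamma\,t^{-3/2}y|z|,\qquad\int_0^\infty|q_t(y,z)|\,dt=2(y\wedge|z|).
\end{equation}
The first bound follows from $\sinh a\le ae^a$ for $a\ge0$. The second formula is the Green function of Brownian motion killed at $0$.

Now evaluate \eqref{duhamel} at $a+y$ and at $a-y$, and subtract. For every $a\in\R$ and $y>0$ we obtain
\begin{equation}\label{mirror}
v(t,a+y)=v(t,a-y)+\int q_t(y,z-a)v_0(z)\,dz-\int_0^t\!\!\int q_{t-s}(y,z-a)h(s,z)\,dz\,ds .
\end{equation}
We use this identity twice: with $a=-2\log t$ to get a rough bound, and with $a=0$ to get sharp asymptotics.

\subsection{The solution ahead of the front}

Put $\ell(t):=t^{-3/2}\log^2t$. This function decreases on $[4,\infty)$.

\begin{lemma}\label{rough}
For $t\ge4$ and $z\in\R$,
\begin{equation}\label{vbound}
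v(t,z)\le K\ell(t)(1+z^+).
\end{equation}
Moreover, for $t\ge4$ there is a function $h_t^*$ such that
\begin{equation}\label{hbound}
h(s,z)\le h^*_t(z)\ \text{ for all }s\ge t,\ z\in\R,\qquad\int|z|h_t^*(z)\,dz\le Kt^{-3/2}\log^4t .
\end{equation}
\end{lemma}

\begin{proof}
Let $L:=2\log t$, so that $e^{-\sqrt2L}\le t^{-2}$. For $z\le-L$, \eqref{vbound} follows from \eqref{trivial}. For the other values of $z$, take $a=-L$ in \eqref{mirror} and discard the negative contributions. These are the region $z<-L$ in the first integral and the region $z>-L$ in the second. By \eqref{trivial} and \eqref{qbounds}, for $y>0$,
\begin{align*}
v(t,y-L)&\le Ae^{-\sqrt2L}+\gamma t^{-3/2}y\int(z+L)^+v_0(z)\,dz+k(A)A\int_{-\infty}^{-L}2|z+L|e^{\sqrt2z}dz\\
&\le Kt^{-3/2}(1+y\log t).
\end{align*}
This proves \eqref{vbound}.

Let $s\ge t$. For $z\ge0$, \eqref{trivial} gives $u_\phi(s,-z-\sqrt2s)\le Ke^{-\sqrt2z}$, and so $h(s,z)\le Ke^{-\sqrt2\rho z}v(s,z)$. In view of \eqref{trivial} and \eqref{vbound}, we may take
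\[
h_t^*(z):=\begin{cases}Ke^{\sqrt2z},&z<-L,\\ K\ell(t),&-L\le z<0,\\ K\ell(t)(1+z)e^{-\sqrt2\rho z},&z\ge0.\end{cases}
\]
The three ranges contribute at most $KLt^{-2}$, $KL^2\ell(t)$ and $K\ell(t)$ to $\int|z|h_t^*(z)\,dz$.
\end{proof}

\begin{lemma}\label{constant}
We have $\int_0^\infty\!\int|z|h(s,z)\,dz\,ds<\infty$. The limit \eqref{defC} exists, and
\begin{equation}\label{formula}
C(\phi)=\gamma\int zv_0(z)\,dz-\gamma\int_0^\infty\!\!\int zh(s,z)\,dz\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{trivial}, $\int|z|h(s,z)\,dz\le k(A)\int(|z|+\sqrt s)v_0(z)\,dz$, which is bounded for $s\le4$. For $s\ge4$ the same integral is at most $Ks^{-3/2}\log^4s$, by \eqref{hbound}. This gives the first claim.

The heat semigroup preserves first moments. Multiplying \eqref{duhamel} by $y$ and integrating therefore gives
\begin{equation}\label{moment}
\int yv(r,y)\,dy=\int zv_0(z)\,dz-\int_0^r\!\!\int zh(s,z)\,dz\,ds .
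\end{equation}
Let $r\to\infty$. The part of the left side that comes from $y<0$ tends to $0$, by \eqref{trivial} and dominated convergence. The part that comes from $y>0$ is the integral in \eqref{defC}.
\end{proof}

\begin{lemma}\label{sharp}
As $t\to\infty$, uniformly for $\log^5t\le y\le t^{1/3}$,
\[
\frac{t^{3/2}}{y}\,v(t,y)\to C(\phi).
\]
\end{lemma}

\begin{proof}
Let $y=y(t)$ be any choice of points in this range. Take $a=0$ in \eqref{mirror} and multiply by $t^{3/2}/y$.

By \eqref{vbound}, the term $v(t,-y)$ contributes at most $K\log^2t/y$, which tends to $0$. By \eqref{qbounds} and \eqref{hbound}, the times $s\in[t/2,t]$ contribute at most
\[
\frac{t^{3/2}}{y}\int2|z|h^*_{t/2}(z)\,dz\le\frac{K\log^4t}{y}\to0
\]
in absolute value. For the remaining terms, \eqref{q} and $y^2/t\to0$ show that
\[
\frac{t^{3/2}}{y}\,q_{t-s}(y,z)\to\gamma z\qquad\text{for fixed }s\ge0\text{ and }z\in\R .
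\]
When $s\le t/2$, the left side is at most $2^{3/2}\gamma|z|$ in absolute value, by \eqref{qbounds}. Lemma \ref{constant} allows us to apply dominated convergence, and the limit is the right side of \eqref{formula}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The existence of $C(\phi)$ is part of Lemma \ref{constant}. Let $x$ range over a compact set. All estimates below are uniform in $x$, and $K$ may depend on this set. Let $t$ be large, and put $s:=t^{1/4}$ and $\tau:=t-s$.

\medskip
\emph{Step 1: a product over the skeleton at time $s$.}
Let $f:=u_\phi(\tau,\cdot+x-m(t))$. Translation invariance and the Markov property give $e^{-u_\phi(t,x-m(t))}=\pp_{\delta_0}[e^{-\langle f,X_s\rangle}]$. By Proposition \ref{skeleton},
\[
\pp_{\delta_0}\Big[\prod_{i\in Z_s}\big(1-f(z_i(s))\big)\,\Big|\,X_s\Big]=e^{-\langle1,X_s\rangle}\sum_{n\ge0}\frac{\langle1-f,X_s\rangle^n}{n!}=e^{-\langle f,X_s\rangle}.
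\]
The factors may be negative, but by \eqref{sup} they lie in $[-1,1]$, so the product is bounded. Hence
\begin{equation}\label{product}
e^{-u_\phi(t,x-m(t))}=\pp_{\delta_0}\Big[\prod_{i\in Z_s}(1-\theta_i)\Big],\qquad\theta_i:=f(z_i(s))\in[0,2].
\end{equation}
Set $\xi_i:=\sqrt2s-z_i(s)$ and $y_i:=\xi_i-x-\frac3{2\sqrt2}\log t$. Then $z_i(s)+x-m(t)=-y_i-\sqrt2\tau$, and therefore
\begin{equation}\label{theta}
\theta_i=e^{\sqrt2x}e^{-\sqrt2\xi_i}\,t^{3/2}v(\tau,y_i),\qquad\text{while}\qquad\partial M_s=\sum_{i\in Z_s}\xi_ie^{-\sqrt2\xi_i}.
\end{equation}

\medskip
\emph{Step 2: two first-moment bounds.}
Let $G_t$ be the event that $|z_i(s)|<\sqrt2s$ for all $i\in Z_s$. On $G_t$ we have $0<\xi_i<3s$ for all $i$. By \eqref{mean},
\[
\pp_{\delta_0}(G_t^c)\le2e^s\,\Pi_0(B_s\ge\sqrt2s)\le s^{-1/2}\to0 .
\]
Next, put $b_t:=2\log^5t$ and
\[
R_t:=\log^7t\sum_{i\in Z_s}e^{-\sqrt2\xi_i}1_{\{0<\xi_i\le b_t\}}.
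\]
By \eqref{mean} and the identity $e^{s-\sqrt2\xi}p_s(\sqrt2s-\xi)=p_s(\xi)$,
\[
\pp_{\delta_0}[R_t]=\log^7t\int_0^{b_t}p_s(\xi)\,d\xi\le Kt^{-1/8}\log^{12}t\to0 .
\]

\medskip
\emph{Step 3: passage to the limit.}
If $b_t<\xi_i<3s$, then $\log^5\tau\le y_i\le\tau^{1/3}$ and $y_i/\xi_i=1+o(1)$. Lemma \ref{sharp} then gives
\[
|t^{3/2}v(\tau,y_i)-C(\phi)\xi_i|\le\epsilon_t\,\xi_i
\]
for a deterministic $\epsilon_t\to0$. If $0<\xi_i\le b_t$, then \eqref{vbound} shows that $t^{3/2}v(\tau,y_i)$ and $C(\phi)\xi_i$ are both at most $K\log^7t$. Inserting these bounds in \eqref{theta}, we find that on $G_t$
\[
\Big|\sum_i\theta_i-C(\phi)e^{\sqrt2x}\partial M_s\Big|\le K(\epsilon_t\,\partial M_s+R_t),\qquad
\max_i\theta_i\le KR_t+K\sup_{\xi>b_t}\xi e^{-\sqrt2\xi}.
\]
By Step 2 and $\partial M_s\to\partial M_\infty$, it follows that $\sum_i\theta_i\to C(\phi)e^{\sqrt2x}\partial M_\infty$ and $\max_i\theta_i\to0$ in probability. Since $|1-\theta_i|\le1$,
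\[
\Big|\prod_i(1-\theta_i)-e^{-\sum_i\theta_i}\Big|\le\sum_i|1-\theta_i-e^{-\theta_i}|\le\Big(\max_i\theta_i\Big)\sum_i\theta_i\to0
\]
in probability. Bounded convergence in \eqref{product}, followed by \eqref{shift}, now yields
\[
e^{-u_\phi(t,x-m(t))}\to\pp_{\delta_0}\big[e^{-C(\phi)e^{\sqrt2x}\partial M_\infty}\big]=\pp_{\delta_x}\big[e^{-C(\phi)\partial M_\infty}\big],
\]
uniformly on the compact set. The left side lies in $[e^{-A},1]$, so the logarithms also converge uniformly.\qed

\subsection{Proof of Theorem \ref{process}}

We use two standard facts about random Radon measures on $\R$, or on two disjoint copies of $\R$ \cite[Chapter 4]{Kallenberg}. First, convergence in distribution is equivalent to convergence of the Laplace functionals on $C_c^+$. Second, if $\langle f,\Xi_t\rangle$ converges in distribution for every $f\in C_c^+$, then $\Xi_t$ converges in distribution to some random Radon measure.

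For $f\in\cH$ put $\mathcal L(f):=\pp_{\delta_x}[e^{-C(f)\partial M_\infty}]$. By Theorem \ref{main},
\begin{equation}\label{conv}
\pp_{\delta_x}\big[e^{-\langle f,\cE_t\rangle}\big]=e^{-u_f(t,x-m(t))}\to\mathcal L(f).
\end{equation}
The functional $\mathcal L$ is continuous in the following sense. Suppose that $f_n\to f$ pointwise and $0\le f_n\le\bar f\in\cH$. By \eqref{laplace}, $u_{f_n}\to u_f$ pointwise and $u_{f_n}\le u_{\bar f}$. Since $k$ is continuous and nondecreasing, dominated convergence in \eqref{formula} gives $C(f_n)\to C(f)$. Hence $\mathcal L(f_n)\to\mathcal L(f)$.

In particular, $\mathcal L(\lambda f)\to1$ as $\lambda\downarrow0$. By \eqref{conv} and the continuity theorem for Laplace transforms, $\langle f,\cE_t\rangle$ converges in distribution for each $f\in C_c^+(\R)$. So $\cE_t$ has a limit $\cE_\infty$ in distribution, and
\begin{equation}\label{limit}
\mathrm E\big[e^{-\langle f,\cE_\infty\rangle}\big]=\mathcal L(f)
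\end{equation}
for $f\in C_c^+(\R)$.

To extend \eqref{limit}, fix $\bar f\in C_c^+(\R)$ and consider the Borel functions $\eta:\R\to[0,1]$ for which it holds with $f=\eta\bar f$. This class contains the continuous functions and is closed under pointwise limits of sequences, so it contains every such $\eta$. Thus \eqref{limit} holds for all compactly supported $f\in\mathcal B_b^+(\R)$. Applying it to $f1_{[-n,n]}$ and letting $n\to\infty$ extends it to all $f\in\cH$.

Finally, given $\cE_\infty$, let $\cE_\infty^Z$ be a Poisson random measure with intensity $\cE_\infty$. For $f$ and $g$ as in the theorem, Proposition \ref{skeleton}, \eqref{conv} and \eqref{limit} give
\[
\pp_{\delta_x}\big[e^{-\langle f,\cE_t\rangle-\langle g,\cE_t^Z\rangle}\big]
=\pp_{\delta_x}\big[e^{-\langle f+1-e^{-g},\cE_t\rangle}\big]
\to\mathcal L(f+1-e^{-g})
=\mathrm E\big[e^{-\langle f,\cE_\infty\rangle-\langle g,\cE_\infty^Z\rangle}\big].
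\]
This proves both the joint convergence and \eqref{joint}.\qed

\section{The $L\log^2L$ condition: proof of Proposition \ref{extension}}\label{sec3}

We keep the notation of Section \ref{sec2}, but assume \eqref{llogl} in place of (A2). By \eqref{trivial} there is $c\ge1$ such that $v(s,z)\le c$ for all $s\ge1$ and $z\in\R$. Put $\bar k(z):=k(ce^{-\sqrt2z})$. Then
\begin{equation}\label{kbar}
h(s,z)\le\bar k(z)v(s,z)\ \text{ for }s\ge1,\qquad\text{and}\qquad\int_0^\infty z\bar k(z)\,dz<\infty .
\end{equation}
The second assertion is Lemma \ref{appendix} below.

\subsection{Convergence}

Condition (A2) entered Section \ref{sec2} only through the bound on $h(s,z)$ for $z\ge0$ in Lemma \ref{rough}. So \eqref{vbound}, \eqref{moment} and the restriction of \eqref{hbound} to $z<0$ still hold, and therefore $\int_0^\infty\!\int z^-h(s,z)\,dz\,ds<\infty$. The bound for $z\ge0$ was used only to obtain the following two facts, in Lemmas \ref{constant} and \ref{sharp} respectively:
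\begin{align}
&\int_0^\infty\!\!\int z^+h(s,z)\,dz\,ds<\infty,\label{needa}\\
&\frac{t^{3/2}}y\int_{t/2}^t\int_0^\infty q_{t-s}(y,z)h(s,z)\,dz\,ds\to0\quad\text{uniformly for }y\ge\log^5t.\label{needb}
\end{align}
We prove them under \eqref{llogl}.

By \eqref{trivial}, the left side of \eqref{moment} is at least $-A/2$. Hence, for every $r$,
\[
\int_0^r\!\!\int z^+h(s,z)\,dz\,ds\le\frac A2+\int zv_0(z)\,dz+\int_0^\infty\!\!\int z^-h(s,z)\,dz\,ds,
\]
which proves \eqref{needa}.

Next, take $a=0$ in \eqref{mirror}, discard the negative contributions, and split the time integral at $t/2$. For $t\ge8$ and $y>0$, \eqref{qbounds} gives
\begin{align*}
v(t,y)&\le v(t,-y)+Kt^{-3/2}y\Big(\int z^+v_0(z)\,dz+\int_0^\infty\!\!\int z^-h(s,z)\,dz\,ds\Big)+2\int z^-h^*_{t/2}(z)\,dz\\
&\le Kt^{-3/2}(y+\log^4t).
\end{align*}
Combine this with \eqref{kbar} and \eqref{qbounds}. For $t\ge16$, the expression in \eqref{needb} is at most
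\[
\frac Ky\int_0^\infty(y\wedge z)(z+\log^4t)\bar k(z)\,dz
\le K\int_0^\infty\Big(1\wedge\frac zy+\frac{\log^4t}y\Big)z\bar k(z)\,dz .
\]
The right side decreases in $y$, and at $y=\log^5t$ it tends to $0$ by dominated convergence. This proves \eqref{needb}. The rest of Section \ref{sec2} applies unchanged.

\subsection{Positivity of $C(\phi)$}

Choose $b\ge0$ such that $\int_b^\infty(z-b)\bar k(z)\,dz\le\frac12$. Let $H$ be the $C^2$ function that vanishes on $(-\infty,b]$ and satisfies $H''(z)=(z-b)^+\bar k(z)$. Then $0\le H(z)\le\frac12(z-b)^+$, and so $\frac12H''\ge\bar kH$. Also $H>0$ on $(b,\infty)$, since $\psi$ is strictly convex, and $H''$ is bounded, since $\bar k$ is nonincreasing and satisfies \eqref{kbar}.

Integrate \eqref{duhamel} against $H$ and use $P_tH=H+\frac12\int_0^tP_sH''\,ds$. For $r\ge1$ this gives
\[
\int H(z)\big(v(r,z)-v(1,z)\big)\,dz=\int_1^r\!\!\int\Big(\tfrac12H''(z)v(s,z)-H(z)h(s,z)\Big)dz\,ds\ge0 .
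\]
As $H(z)\le z^+$, we conclude that $C(\phi)\ge\gamma\int H(z)v(1,z)\,dz$. If $\phi$ does not vanish almost everywhere, then $\pp_{\delta_x}[\langle\phi,X_1\rangle]=eP_1\phi(x)>0$ for every $x$. Hence $v(1,\cdot)>0$ by \eqref{laplace}, and $C(\phi)>0$.\qed

\appendix
\section{Appendix}

\begin{lemma}\label{appendix}
If \eqref{llogl} holds, then $\int_0^\infty z\,k(ce^{-\sqrt2z})\,dz<\infty$ for every $c\ge1$.
\end{lemma}

\begin{proof}
Let $J(y):=\int_0^\infty z\,(y\wedge ce^{-\sqrt2z}y^2)\,dz$. By \eqref{k} and Tonelli's theorem, it suffices to show that $J$ is $\pi$-integrable. We always have $J(y)\le cy^2/2$, which settles the range $y\le1$. For $y>1$, splitting the integral at $z_0:=\log(cy)/\sqrt2$ gives
\[
J(y)=y\Big(\frac{z_0^2}2+\frac{z_0}{\sqrt2}+\frac12\Big),
\]
and this is $\pi$-integrable on $(1,\infty)$ by \eqref{llogl}.
\end{proof}

\end{document}
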